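# A Short Analysis of the Cross-Check Mechanism for Collaborative Normal Mean Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the problem in which $m$ strategic agents pay for samples from $\mathcal N(\mu,\sigma^2)$ and exchange them in order to estimate $\mu$. Chen, Zhu and Kandasamy gave a mechanism for this problem that is Nash incentive compatible, individually rational, and within a factor 2 of the minimum social penalty. We give a short, self-contained proof of their theorem, with the same mechanism, noise parameter and strategy space, for every $m>1$. The proof is organized around one rational function, the marginal value of data. Jensen's inequality for this function locates the noise parameter, a tangent line rules out deviations, and a one-line comparison gives both efficiency and individual rationality. No numerical verification, asymptotic expansion, differential equation or rearrangement inequality is needed.

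## 1 Introduction

Data is expensive to gather and free to copy, so parties with a common estimation task can gain by pooling their samples. Each party, however, would prefer that the others pay. A rule that demands a minimum contribution does not solve this, because invented data costs nothing.

Chen, Zhu and Kandasamy [1] showed how to overcome this for normal mean estimation. Their mechanism gives each agent the others' data, but adds noise to most of it, and the noise grows with her disagreement with the others. The mechanism is easy to state. Its analysis is long, and one step is checked by computer for $5\le m\le 500$.

**Contributions:** *(i)* In §2 and §3, we recall the model, the mechanism and the main theorem of [1]. *(ii)* In Appendices A and B, we give a much shorter proof of that theorem, which can be checked entirely by hand and assumes no lemma from [1]. It also shows that the equation defining the noise parameter has only one positive root.

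### 1.1 Summary of main results

**Theorem 1 (informal; due to [1]):** *Collecting the recommended amount of data and reporting it honestly is a Nash equilibrium. At this equilibrium no agent is worse off than she would be alone, and the social penalty is within a factor 2 of the optimum.*

*Proof techniques:* The proof in [1] first integrates the penalty and its derivative in closed form, and then works with the resulting special functions. We prove inequalities between the integrands, which are rational, and take expectations last. The central object is the rate $\phi$ at which an honest agent's error falls as she collects more data.

| Step | Proof in [1] | This proof |
|---|---|---|
| The noise parameter exists | Two-sided expansion of erfc, a degree-six polynomial bound, and a computer check | $\phi$ is concave and increasing, with $\phi(1)<1/m<\phi(\infty)$ |
| Misreporting does not help | Hardy–Littlewood inequality | $\cos\le 1$ in one Fourier integral |
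| Gaussian integrals | Two differential equations | The same Fourier integral and one integration by parts |
| No deviation is profitable | Exact minimax risk for every sample size, then optimization | One tangent line under the Bayes risk |
| Efficiency | Closed-form penalty, simplified using the noise equation | Pointwise, error $<1/m+2\phi$ |
| Individual rationality | Separate argument | Immediate from the efficiency bound |

### 1.2 Related Work

The model, the mechanism and the theorem belong to [1], and we keep several ideas from its proof. These are the use of normal priors, the fact that the posterior stays normal under corruption, the independence of the sum and difference of two sample means, and convexity in the sample size. The benchmarks in §2 and the easy case $m\le4$ also follow [1].

Clinton et al. [2] extend the approach to unequal costs, again by a minimax argument with a sequence of priors. As we recall, they locate their noise parameter by sending it to infinity, so we claim no novelty for that step. Later work studies truthful contribution in a marketplace with payments [3] and through two-sample statistics [4]. These papers analyze other mechanisms, and we know of no earlier simplification of the proof of Theorem 1.

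Our tools are classical. Bounding a maximum risk by Bayes risks is a textbook method [5], and reading a conjugate prior as extra observations is equally standard. The inequality in Lemma 4 is a special case of Anderson's inequality [6], and Gaussian integration by parts is known as Stein's identity [7].

## 2 Problem Setup

There are $m>1$ agents. Each can draw independent samples from $\mathcal N(\mu,\sigma^2)$ at a cost of $c>0$ apiece. The values $m,c,\sigma$ are public, and $\mu\in\mathbb R$ is unknown. We write $\bar S$ for the average of a dataset $S$.

**Mechanism:** A mechanism $M$ takes one dataset from each agent and, possibly using independent randomness, returns an allocation $A_i$ to each agent $i$.

**Agents' strategy space:** A strategy is a triple $s_i=(n_i,f_i,h_i)$. The agent draws a dataset $X_i$ of $n_i\ge0$ points, submits a dataset $Y_i=f_i(X_i)$ of any size, and estimates $\mu$ by $h_i(X_i,Y_i,A_i)$. The maps $f_i$ and $h_i$ are arbitrary measurable functions.

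**Agent penalty:** Under a strategy profile $s$, the individual and social penalties are

$$
p_i(M,s)=\sup_{\mu\in\mathbb R}\mathbb E\big[(h_i(X_i,Y_i,A_i)-\mu)^2\mid\mu\big]+cn_i,\qquad P(M,s)=\sum_{i=1}^m p_i(M,s).
$$

**Desiderata:** Three properties are sought at a recommended profile $s^\star$.

1. *Nash incentive compatibility (NIC):* $p_i(M,s^\star)\le p_i(M,(s_i,s^\star_{-i}))$ for all $i$ and all $s_i$.
2. *Individual rationality (IR):* $p_i(M,s^\star)\le p_{\rm alone}$ for all $i$, where $p_{\rm alone}$ is the infimum of the penalties available to an agent who uses only her own samples.
3. *Efficiency:* the ratio $\mathrm{PR}(M,s^\star)=P(M,s^\star)/\inf_{M',s}P(M',s)$ is small. The infimum is over all mechanisms and profiles.

**Two benchmarks:** Any estimate computed from $N$ samples and independent randomness has maximum risk at least $\sigma^2/N$ (Lemma 3). Apply this first to one agent's samples, and then to all the samples that the agents collect. By the AM–GM inequality,

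$$
p_{\rm alone}\ge\inf_{N}\Big(\frac{\sigma^2}{N}+cN\Big)\ge2\sigma\sqrt c,\qquad
\inf_{M',s}P(M',s)\ge\inf_N\Big(\frac{m\sigma^2}{N}+cN\Big)\ge 2\sigma\sqrt{cm}. \tag{1}
$$

## 3 Method and Results

Let $n^\star=\sigma/(m\sqrt c)$ if $m\le4$, and $n^\star=\sigma/\sqrt{cm}$ if $m>4$. As in [1], $n^\star$ is taken to be an integer.

> **Algorithm 1** (the mechanism $M_{\rm C3D}$ of [1]). For each agent $i$, let $Y_{-i}$ be the pooled submissions of the others.
>
> - If $m\le4$, return $A_i=(Z_i,Z_i',\eta_i^2)=(Y_{-i},\emptyset,0)$.
> - If $m>4$:
>   1. Let $Z_i$ be a uniformly random subset of $Y_{-i}$ of size $\min\{|Y_{-i}|,n^\star\}$.
>   2. Set $\eta_i^2=\alpha^2(\bar Y_i-\bar Z_i)^2$.
>   3. Form $Z_i'$ by adding independent $\mathcal N(0,\eta_i^2)$ noise to each point of $Y_{-i}\setminus Z_i$.
>   4. Return $A_i=(Z_i,Z_i',\eta_i^2)$.

For $m>4$, the parameter $\alpha$ is the smallest root exceeding $\sqrt{n^\star}$ of

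$$
G(\alpha)=\Big(\frac{m-4}{m-2}\,\frac{4\alpha^2}{n^\star}-1\Big)\frac{4\alpha}{\sqrt{mn^\star}}
-\Big(\frac{4(m+1)\alpha^2}{mn^\star}-1\Big)\sqrt{2\pi}\,\exp\Big(\frac{mn^\star}{8\alpha^2}\Big)\operatorname{erfc}\Big(\frac{\sqrt{mn^\star}}{2\sqrt2\,\alpha}\Big), \tag{2}
$$

where $\operatorname{erfc}(x)=\frac2{\sqrt\pi}\int_x^\infty e^{-y^2}dy$. This is the function $G$ of [1], written using $\sigma\sqrt{m/c}=mn^\star$. The average of an empty dataset is left unspecified in [1], and may be given any fixed value.

*Recommended strategies:* The strategy $s_i^\star$ is to collect $n^\star$ points, submit them unchanged, and use the inverse-variance weighted average

$$
h_i^\star=\frac{\sigma^{-2}\sum_{x\in X_i\cup Z_i}x+(\sigma^2+\eta_i^2)^{-1}\sum_{x\in Z_i'}x}{\sigma^{-2}(|X_i|+|Z_i|)+(\sigma^2+\eta_i^2)^{-1}|Z_i'|}. \tag{3}
$$

(The main text of [1] has a misprint in the first term of the denominator. Formula (3) is the estimator analyzed in its appendix.)

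**Theorem 1** (Chen, Zhu and Kandasamy [1]). *Let $m>1$. The parameter $\alpha$ exists whenever $m>4$, and Algorithm 1 has the following properties at $s^\star$: (i) it is NIC; (ii) it is IR; (iii) $\mathrm{PR}(M_{\rm C3D},s^\star)\le2$.*

### 3.1 Proof sketch of Theorem 1

*When $m\le4$:* Nothing is corrupted, and the claims follow from the AM–GM inequality.

*When $m>4$:* Choose units in which a batch of $n^\star$ samples has precision (inverse variance) $1$ and costs $1/m$. We work with a rational function $r(t,u)$. It represents the error of an honest agent holding $t$ batches, when her normalized squared disagreement with the others is $u$. Let $U$ be the random value of this disagreement, and let $\phi(u)=-\partial_t r(1,u)$.

**1. The parameter exists.** The equation $G(\alpha)=0$ says that $\mathbb E\phi(U)=1/m$, so that marginal value equals marginal cost. By Jensen's inequality, $\mathbb E\phi(U)<1/m$ at $\alpha=\sqrt{n^\star}$. As $\alpha\to\infty$ it tends to $1/4$, which exceeds $1/m$ exactly when $m>4$.

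**2. Incentive compatibility.** A normal prior of precision $\varepsilon$ acts as $\varepsilon$ free batches. An agent with $t$ batches in total has Bayes risk at least $\mathbb E\,r(t,U)$, whatever she submits. The tangent line at $t=1$ then shows that a deviation gains at most $\varepsilon/m$, the price of the free batches.

**3. Individual rationality and efficiency.** Since $r(1,u)<1/m+2\phi(u)$, each agent's penalty is below $4/m$. Both claims follow from (1).

## 4 Conclusion

The guarantees of Algorithm 1 follow from elementary properties of the marginal value of data. The error function is needed only to recognize (2) as a first-order condition, and the threshold $m>4$ arises because the marginal value can approach, but never reach, $1/4$.

**Future directions:** It would be useful to know whether pointwise comparisons of this kind also shorten the analysis for unequal costs in [2].

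## Appendix A. Proof of Theorem 1

We treat $m\le4$ in §A.1 and assume $m>4$ afterwards. Two standard facts, Lemmas 3 and 4, are proved in Appendix B. Throughout, $\xi\sim\mathcal N(0,1)$.

### A.1 When $m\le4$

Suppose that the others follow $s^\star$ and agent $i$ collects $n_i$ points. Her estimate is computed from $N=n_i+(m-1)n^\star$ samples. By Lemma 3, her penalty is at least

$$
\frac{\sigma^2}N+cN-c(m-1)n^\star\ \ge\ 2\sigma\sqrt c-\frac{m-1}m\sigma\sqrt c=\Big(1+\frac1m\Big)\sigma\sqrt c .
$$

The strategy $s_i^\star$ averages $\sigma/\sqrt c$ samples and attains this value, which proves (i). Comparing with (1) gives (ii), and also $\mathrm{PR}\le(m+1)/(2\sqrt m)\le5/4$.

### A.2 Existence of $\alpha$ and the marginal value of data

Multiply all data and estimates by $\lambda=\sqrt{n^\star}/\sigma$, and multiply $c$ by $\lambda^2$. This leaves $n^\star$ and $G$ unchanged, commutes with Algorithm 1, and multiplies every penalty by $\lambda^2$. We may therefore assume that

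$$
\sigma^2=n^\star,\qquad cn^\star=1/m .
$$

The two lower bounds in (1) are then $2/\sqrt m$ and $2$.

For $t>0$ and $u\ge0$, define

$$
r(t,u)=\Big(1+t+\frac{m-2}{1+(1+1/t)u}\Big)^{-1},\qquad \phi(u)=-\partial_t r(1,u).
$$

The derivative $\partial_t(1/r)=1+(m-2)u/(t+(1+t)u)^2$ is nonincreasing in $t$. Hence $1/r$ is positive and concave in $t$, so $r$ is convex in $t$ and lies above its tangent:

$$
r(t,u)\ge r(1,u)-(t-1)\phi(u). \tag{4}
$$

At $t=1$ we have $r(1,u)=\frac{1+2u}{m+4u}$, and the rule $-\partial_tr=r^2\,\partial_t(1/r)$ gives

$$
\phi(u)=\frac{u}{m+4u}+\frac{1+2u}{(m+4u)^2}
=\frac14-\frac{m-2}4\Big(\frac1{m+4u}+\frac2{(m+4u)^2}\Big). \tag{5}
$$

**Lemma 2.** *The function $G$ has exactly one positive root $\alpha$. The number $a=\alpha^2/n^\star$ satisfies $a>1$ and $\mathbb E\,\phi(a\xi^2)=1/m$.*

*Proof.* For $a>0$, let $F(a)=\mathbb E\,\phi(a\xi^2)$. By (5), $\phi$ is positive, concave and strictly increasing, with limit $1/4$. So $F$ is strictly increasing, and by bounded convergence it is continuous and tends to $1/4>1/m$ as $a\to\infty$. Jensen's inequality gives

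$$
F(1)\le\phi(1)=\frac{m+7}{(m+4)^2}<\frac1m .
$$

Thus $F(a)=1/m$ has exactly one solution, and this solution exceeds $1$.

It remains to show that $G(\sqrt{an^\star})$ is a positive multiple of $F(a)-1/m$ for every $a>0$. Put $w=4a/m$, $V=1/(1+w\xi^2)$ and $K=\mathbb EV$. Integration by parts gives $\mathbb E[\xi g(\xi)]=\mathbb E\,g'(\xi)$ for $g(x)=x/(1+wx^2)$. That is,

$$
(1-K)/w=2\,\mathbb EV^2-K .
$$

Since $m+4a\xi^2=m/V$, the second form of (5) yields

$$
F(a)-\frac1m=\frac{m-4}{4m}-\frac{m-2}{4m^2}\big(mK+2\,\mathbb EV^2\big)
=\frac{m-2}{4m^2w}\Big[\frac{m-4}{m-2}\,mw-1-\big((m+1)w-1\big)K\Big].
$$

By Lemma 4, $2\sqrt w\,K=\sqrt{2\pi}\,e^{1/(2w)}\operatorname{erfc}(1/\sqrt{2w})$. Substituting $4\alpha^2/(mn^\star)=w$ in (2) therefore shows that $G(\sqrt{an^\star})$ equals $2\sqrt w$ times the expression in square brackets. ∎

From now on, $a$ is the value given by Lemma 2 and $U=a\xi^2$, so that $\mathbb E\,\phi(U)=1/m$.

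### A.3 Nash incentive compatibility

Let every agent other than $i$ follow $s^\star$, and write $D=\bar Z_i-\bar Y_i$. The mechanism splits $Y_{-i}$ without looking at the values. So, given $\mu$, the set $Z_i$ consists of $n^\star$ samples independent of $X_i$. Given $(\mu,X_i,Z_i)$, the set $Z_i'$ consists of $(m-2)n^\star$ independent $\mathcal N(\mu,\sigma^2+\alpha^2D^2)$ points. The total precisions of $X_i$, $Z_i$ and $Z_i'$ are therefore

$$
\frac{n_i}{n^\star},\qquad 1,\qquad q(D):=\frac{m-2}{1+aD^2}.
$$

**Step 1 (The penalty of $s_i^\star$).** Fix $\mu$. Under $s_i^\star$, the averages $\bar X_i$ and $\bar Z_i$ are independent $\mathcal N(\mu,1)$ variables. Their sum $S$ is thus independent of their difference $D\sim\mathcal N(0,2)$. Given $D$, the variables $S\sim\mathcal N(2\mu,2)$ and $\bar Z_i'\sim\mathcal N(\mu,1/q(D))$ are independent.

The estimate (3) equals $(S+q(D)\bar Z_i')/(2+q(D))$, so its mean squared error given $D$ is $1/(2+q(D))$. Since $aD^2$ has the law of $2U$ for every $\mu$,

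$$
p^\star:=p_i(M_{\rm C3D},s^\star)=\mathbb E\,r(1,U)+\frac1m. \tag{6}
$$

**Step 2 (The penalty of any other strategy).** Let $s_i=(n_i,f_i,h_i)$ be arbitrary, with $n_i=0$ allowed. Fix $\varepsilon>0$, draw $\mu\sim\mathcal N(0,1/\varepsilon)$, and put $t=\varepsilon+n_i/n^\star$. Everything the agent sees is a function of $(X_i,Z_i,Z_i')$. By Lemma 3, her maximum risk is at least the expectation of

$$
\frac1{1+t+q(D)}=\frac1{1+t}\Big(1-\frac{m-2}{m-1+t+(1+t)aD^2}\Big). \tag{7}
$$

Condition on $X_i$. Then $\mu$ is normal with variance $1/t$, the error $\bar Z_i-\mu$ is an independent standard normal, and $\bar Y_i$ is a constant. So $D$ is normal with variance $1+1/t$, and the submission affects only its mean.

Apply Lemma 4 to $W=D\sqrt{(1+t)a/(m-1+t)}$. It shows that the conditional expectation of (7) is smallest when the mean of $D$ is zero. In that case $aD^2$ has the law of $(1+1/t)U$, and the expectation equals $\mathbb E\,r(t,U)$.

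Adding the cost $cn_i=(t-\varepsilon)/m$, and using (4) with $\mathbb E\,\phi(U)=1/m$, we obtain

$$
p_i(M_{\rm C3D},(s_i,s^\star_{-i}))\ \ge\ \mathbb E\,r(t,U)+\frac{t-\varepsilon}m
\ \ge\ \mathbb E\,r(1,U)-\frac{t-1}m+\frac{t-\varepsilon}m\ =\ p^\star-\frac\varepsilon m .
$$

Letting $\varepsilon\to0$ proves (i).

*Remark.* Step 2 bounds the Bayes risk plus the cost, under a prior that does not depend on the strategy. The bound can therefore be averaged over a random choice of $(n_i,f_i,h_i)$, so randomized deviations are not profitable either.

### A.4 Individual rationality and approximate efficiency

By the first form of (5),

$$
r(1,u)=\frac1{m+4u}+\frac{2u}{m+4u}<\frac1m+2\phi(u).
$$

Taking expectations and using (6) gives $p^\star<4/m$. Since $m>4$, we have $4/m<2/\sqrt m\le p_{\rm alone}$, which proves (ii). The social penalty is $mp^\star<4$ and the optimum is at least $2$, which proves (iii). ∎

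## Appendix B. Useful Results

**Lemma 3 (Precisions add).** *Suppose that, given $\mu$ and $x_1,\dots,x_{j-1}$, the observation $x_j$ is $\mathcal N(\mu,v_j)$, where $v_j>0$ is a function of $x_1,\dots,x_{j-1}$ alone. Under the prior $\mu\sim\mathcal N(0,1/\varepsilon)$, the law of $\mu$ given $x_1,\dots,x_N$ is normal with variance $(\varepsilon+\sum_j1/v_j)^{-1}$. Every estimate $\hat\mu$ computed from $x_1,\dots,x_N$ and independent randomness satisfies*

$$
\sup_\mu\mathbb E[(\hat\mu-\mu)^2\mid\mu]\ \ge\ \mathbb E(\hat\mu-\mu)^2\ \ge\ \mathbb E\Big[\Big(\varepsilon+\sum_{j=1}^N\frac1{v_j}\Big)^{-1}\Big].
$$

*In particular, if every $v_j$ equals $\sigma^2$, the maximum risk is at least $\sigma^2/N$, read as $\infty$ when $N=0$.*

*Proof.* As a function of $\mu$, the joint density is proportional to $\exp\big(-\varepsilon\mu^2/2-\sum_j(x_j-\mu)^2/(2v_j)\big)$. This identifies the posterior. The first inequality holds because a supremum is at least an average. The second holds because a conditional mean squared error is at least the conditional variance. For the last claim, let $\varepsilon\to0$. ∎

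**Lemma 4 (A Gaussian integral).** *If $W\sim\mathcal N(b,w)$ with $w>0$, then*

$$
\mathbb E\,\frac1{1+W^2}\ \le\ \sqrt{\frac{\pi}{2w}}\;e^{1/(2w)}\operatorname{erfc}\Big(\frac1{\sqrt{2w}}\Big),
$$

*with equality when $b=0$.*

*Proof.* We have $\frac1{1+x^2}=\int_0^\infty e^{-y}\cos(xy)\,dy$ and $\mathbb E\cos(yW)=e^{-wy^2/2}\cos(by)$. By Fubini's theorem,

$$
\mathbb E\,\frac1{1+W^2}=\int_0^\infty e^{-y-wy^2/2}\cos(by)\,dy\ \le\ \int_0^\infty e^{-y-wy^2/2}\,dy,
$$

with equality when $b=0$. The substitution $z=(1+wy)/\sqrt{2w}$ turns the last integral into the stated expression. ∎
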